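\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\begin{document}

\title{Optimal bounds on local quantum Fisher information from concurrence and coherence, with application to a decohering spin-$1/2$ Ising-$XYZ$ chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local quantum Fisher information (LQFI) has been reported to withstand decoherence better than entanglement, and sometimes better than coherence, in a spin-1/2 Ising-$XYZ$ chain. We determine how large this advantage can be. For every two-qubit state, the LQFI $\Q$ and the concurrence $\C$ satisfy $1-\Q\geq\frac25(1-\C^2)$. The constant $2/5$ is optimal, and the Lindblad dynamics of the chain itself approaches it. For states of rank two we improve the constant to $1/2$, which proves a conjecture of Bromley \emph{et al.} We also show that the LQFI never exceeds the $l_1$-norm of coherence in any product basis, so the reported advantage over coherence cannot occur. Finally, we obtain the stationary LQFI of the chain in closed form. Its maximum over all parameters is $6-4\sqrt2$.
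\end{abstract}
\maketitle

\section{Introduction}

Entanglement and coherence \cite{wootters,baum} are two basic resources of quantum information processing, and spin chains offer a natural setting in which to compare them. Ising-Heisenberg diamond chains \cite{canova} are especially convenient. Their nodal spins are classical, so each Heisenberg dimer can be treated exactly, as was done for thermal entanglement in Ref.~\cite{rojas}.

A third resource is the local quantum Fisher information (LQFI), also called interferometric power \cite{girolami,kim}. It is a discord-type measure that gives the worst-case sensitivity of a bipartite probe to a local phase shift. Closed expressions are available for $X$ states \cite{yur}. Bromley \emph{et al.} \cite{bromley} proved that the LQFI $\Q$ of two qubits is at least the squared concurrence $\C^2$. In the opposite direction, they conjectured from numerical sampling that $\Q\leq(1+\C^2)/2$ for states of rank two. We know of no proof of this conjecture, and of no sharp bound of this kind for higher rank. Higher rank is the relevant case for open systems, because independent reservoirs generically produce states of rank four.

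The action of such reservoirs on coupled spins has been studied for a long time \cite{wang}. Recently, Carrion, Rojas, Filgueiras and Rojas \cite{carrion} solved the zero-temperature Lindblad equation of the Ising-$XYZ$ diamond chain and compared the three resources for selected parameters and two initial states. They found that the LQFI outlasts the concurrence, and they reported that it can also be more robust than the $l_1$-norm of coherence $\C_{l_1}$.

In this paper we replace these comparisons by inequalities valid for every two-qubit state, and hence for all couplings, initial states, reservoirs and times:
\begin{equation}
\C^2\leq\Q\leq\min\Big\{\frac{3+2\C^2}{5},\ \C_{l_1}\Big\}.
\label{eq:main}
\end{equation}
The lower bound is that of Ref.~\cite{bromley}. Our main result is the upper bound in terms of $\C$, together with its optimality. We also prove the rank-two conjecture and evaluate the stationary LQFI of the chain.

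The model is recalled in Sec.~II, and Sec.~III collects the measures and the known facts that we use. Section IV contains the proofs and their consequences for the chain. Section V concludes.

\section{The model and master equation}

The unit cell of Ref.~\cite{carrion} contains two Ising spins $S_1^z,S_2^z$ and a Heisenberg dimer $\mathbf S_3,\mathbf S_4$. The sum $\mu=S_1^z+S_2^z\in\{0,\pm1\}$ is conserved. Up to a constant, the dimer Hamiltonian in the sector $\mu$ is
\begin{equation}
\mathcal H_\mu=J(1+\eta)S_3^xS_4^x+J(1-\eta)S_3^yS_4^y+J_zS_3^zS_4^z+(\Delta+b)S_3^z+(\Delta-b)S_4^z,
\end{equation}
where $\Delta=B+J_0\mu$. Here $B$ and $b$ are the uniform and nonuniform fields, and $J_0$ is the Ising coupling. Each Heisenberg spin decays into its own reservoir at rate $\gamma>0$:
\begin{equation}
\frac{d\rho}{dt}=-i[\mathcal H_\mu,\rho]+\gamma\sum_{j=3,4}\Big(S_j^-\rho S_j^+-\tfrac12\{S_j^+S_j^-,\rho\}\Big).
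\label{eq:lind}
\end{equation}
We write $|0\rangle=|{\uparrow}\rangle$ and $|1\rangle=|{\downarrow}\rangle$, and number the basis $|00\rangle,|01\rangle,|10\rangle,|11\rangle$ from 1 to 4. The model enters only in Sec.~IV\,C. The bounds of Secs.~IV\,A and IV\,B do not assume the $X$ form, and they also cover any mixture of Ising sectors.

\section{Measures of quantum correlations}

We need three facts about the concurrence \cite{wootters}. First, it is convex. Second, a state of rank two is a mixture of two pure states that both have concurrence $\C(\rho)$; this is Wootters' optimal decomposition. Third, a pure state whose first qubit has Bloch vector $\mathbf r$ has $\C^2=1-|\mathbf r|^2$. Averaging $\rho$ with its conjugate by $\sigma_z\otimes\sigma_z$ leaves only its $X$ part. Convexity and the formula for $X$ states \cite{yueberly} therefore give the familiar bound
\begin{equation}
\C(\rho)\geq2|\rho_{14}|-2\sqrt{\rho_{22}\rho_{33}}.
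\label{eq:cx}
\end{equation}
For an $X$ state with $\rho_{23}=0$, the concurrence is the positive part of the right-hand side.

The $l_1$-norm of coherence in a given basis is $\C_{l_1}=\sum_{i\neq j}|\rho_{ij}|$ \cite{baum}.

From now on, the Pauli matrices act on the first qubit. For a positive operator $\rho=\sum_ip_i|\psi_i\rangle\langle\psi_i|$, not necessarily normalized, define the real symmetric $3\times3$ matrix
\begin{equation}
\M_{lk}(\rho)=\sum_{p_i+p_j>0}\frac{2p_ip_j}{p_i+p_j}\langle\psi_i|\sigma_l|\psi_j\rangle\langle\psi_j|\sigma_k|\psi_i\rangle .
\label{eq:M}
\end{equation}
For a state $\rho$ and a unit vector $\mathbf n$, the quantum Fisher information of $\mathbf n\cdot\boldsymbol\sigma$ is $1-\mathbf n^T\M\mathbf n$. It is normalized to equal the variance on pure states. The LQFI is its minimum over $\mathbf n$ \cite{girolami,yur}:
\begin{equation}
\Q=1-m,\qquad m=\lambda_{\max}(\M).
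\end{equation}
The terms $i=j$ belong in Eq.~(\ref{eq:M}). They are absent from the formula printed in Ref.~\cite{carrion}, which taken literally gives $\Q=1$ for every pure state, including product states.

The quantum Fisher information is convex \cite{toth}. Thus any decomposition $\rho=\sum_k|k\rangle\langle k|$ into nonzero, unnormalized vectors gives the matrix inequality
\begin{equation}
\M(\rho)\geq\sum_k\frac{\langle k|\boldsymbol\sigma|k\rangle\langle k|\boldsymbol\sigma|k\rangle^T}{\langle k|k\rangle}.
\label{eq:ens}
\end{equation}

We shall also meet $X$ states with $\rho_{23}=0$ and $\rho_{22}=\rho_{33}=w$. Let $p_\pm$ be the eigenvalues of the block spanned by $|00\rangle,|11\rangle$. Then $\M$ is diagonal, with \cite{yur}
\begin{equation}
\M_{xx}=\M_{yy}=\sum_\pm\frac{4wp_\pm}{w+p_\pm},\qquad
\M_{zz}=1-\frac{4|\rho_{14}|^2}{\rho_{11}+\rho_{44}}.
\label{eq:MX}
\end{equation}

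\section{Results and discussion}

\subsection{Concurrence}

\noindent\textbf{Theorem 1.} \emph{Every two-qubit state satisfies}
\begin{equation}
1-\Q\geq\tfrac25\,(1-\C^2).
\label{eq:thm}
\end{equation}
\emph{For states of rank at most two, $2/5$ can be replaced by $1/2$. Neither constant can be increased.}

\medskip
We begin with rank two, which is the conjecture of Ref.~\cite{bromley}. Insert Wootters' two-element decomposition into Eq.~(\ref{eq:ens}). The right-hand side is then a positive matrix of rank at most two and trace $1-\C^2$. Its largest eigenvalue is at least $(1-\C^2)/2$, as claimed. Pure states have $m=1-\C^2$, and the rank-two family of Ref.~\cite{bromley} attains $m=(1-\C^2)/2$.

For general rank this argument gives only the constant $1/3$. To reach $2/5$ we separate the dominant eigenvector from the rest of the state, and we decompose the rest in a way that need not be optimal for the concurrence. Since Eq.~(\ref{eq:thm}) is trivial for $m\geq2/5$, we assume $m<2/5$ and $\rho$ not pure.

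\subsubsection{The largest eigenvalue}

Order the eigenvalues as $p_1\geq\dots\geq p_4$, put $p_5=0$, and let $P_r$ project onto the first $r$ eigenvectors. Since $2p_ip_j/(p_i+p_j)\geq\min\{p_i,p_j\}$, any $H=\mathbf n\cdot\boldsymbol\sigma$ obeys
\[
m\geq\sum_{r=1}^4(p_r-p_{r+1})\Tr(P_rHP_rH),
\]
and all terms are nonnegative. The range of $P_2$ contains a product vector, because the determinant of the coefficient matrix is a quadratic form on a two-dimensional complex space. Choose $\mathbf n$ so that this vector is an eigenvector of $H$. Then $\Tr(P_2HP_2H)\geq1$. Also, $\Tr(P_3HP_3H)=2+\langle\psi_4|H|\psi_4\rangle^2\geq2$ and $\Tr(P_4HP_4H)=4$. Hence $m\geq p_2+p_3+2p_4$, that is,
\begin{equation}
\Q\leq p_1-p_4 .
\end{equation}
This holds for every two-qubit state. Under our assumption, it gives $p:=p_1>3/5$.

\subsubsection{Separating the dominant eigenvector}

Write $\rho=p|\psi\rangle\langle\psi|+\rho'$, where $\rho'|\psi\rangle=0$ and $\Tr\rho'=\epsilon=1-p$. Both $\Q$ and $\C$ are invariant under local unitaries, so we may take
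\[
|\psi\rangle=a_0|00\rangle+a_1|11\rangle,\qquad|\psi^\perp\rangle=-a_1|00\rangle+a_0|11\rangle,\qquad a_0\geq a_1\geq0 .
\]
Opposite $z$ rotations of the two qubits fix these vectors, so we may also take $\rho_{23}\geq0$. Define
\begin{gather*}
c=a_0^2-a_1^2,\qquad s=2a_0a_1,\qquad q=\rho_{22}+\rho_{33},\qquad d=\langle\psi^\perp|\rho|\psi^\perp\rangle,\\
u=\frac{\rho_{22}-\rho_{33}}{q},\qquad v=\sqrt{1-u^2},\qquad g=\frac{2\rho_{23}}{q},\qquad h=\sqrt{1-g^2},
\end{gather*}
with $u=g=0$ if $q=0$. Then $c^2+s^2=1$ and $q+d=\epsilon$. Positivity of $\rho$ gives $g\leq v$, or equivalently $|u|\leq h$. Since $2\rho_{14}=s(p-d)$, Eq.~(\ref{eq:cx}) becomes
\begin{equation}
\C\geq\Gamma:=s(p-d)-qv\geq ps-\epsilon .
\label{eq:Gamma}
\end{equation}

In Eq.~(\ref{eq:M}), isolate the terms containing $\psi$ and use $p+p_j\leq1$ for $j\geq2$. With $K_l=\M_{ll}(\rho')$ this gives
\[
\M_{ll}(\rho)\geq p\langle\psi|\sigma_l|\psi\rangle^2+4p\langle\psi|\sigma_l\rho'\sigma_l|\psi\rangle+K_l .
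\]
We have $\sigma_x|\psi\rangle=a_0|10\rangle+a_1|01\rangle$, $\sigma_y|\psi\rangle=i(a_0|10\rangle-a_1|01\rangle)$ and $\sigma_z|\psi\rangle=c|\psi\rangle-s|\psi^\perp\rangle$. Every diagonal entry of $\M(\rho)$ is at most $m$, so
\begin{align}
m&\geq2pq(1-cu+sg)+K_x,\label{eq:x}\\
m&\geq2pq(1-cu-sg)+K_y,\label{eq:y}\\
m&\geq pc^2+4ps^2d+K_z.\label{eq:z}
\end{align}
Because $K_z\geq0$, the last line implies $ps^2(1-4d)\geq p-m>1/5$. In particular, $d<1/4$. Moreover, $p>1/2$ gives $(p-d)^2\geq p^2(1-4d)$, and so $s^2(p-d)^2\geq p(p-m)>3/25$. We record the consequences:
\begin{equation}
d<p/2,\qquad s^2>1/3,\qquad s(p-d)>1/3 .
\label{eq:apriori}
\end{equation}

\subsubsection{The contribution of the remainder}

We now show that
\begin{equation}
K_z\geq(qh-cd)^2/\epsilon ,
\label{eq:K1}
\end{equation}
and that
\begin{equation}
K_z+\alpha K_x+\beta K_y\geq qh^2+c^2d
\label{eq:K2}
\end{equation}
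whenever
\begin{equation}
2\alpha\geq1+ch+sg,\qquad2\beta\geq1+ch-sg .
\label{eq:adm}
\end{equation}
Note that such $\alpha,\beta$ are nonnegative.

Let $G=|10\rangle\langle01|-\frac g2(|01\rangle\langle01|+|10\rangle\langle10|)$. The matrix $\sqrt{\rho'}\,G\sqrt{\rho'}$ is traceless, so it has zero diagonal in some orthonormal basis $\{e_k\}$ \cite{fillmore}. The vectors $|k\rangle=\sqrt{\rho'}\,e_k$ decompose $\rho'$, are orthogonal to $\psi$, and satisfy $\langle k|G|k\rangle=0$. Up to an overall phase, each of them therefore has the form
\[
|k\rangle=e^{i\varphi}\big(x_1|01\rangle+x_2|10\rangle\big)+\sqrt{d_k}\,|\psi^\perp\rangle,\qquad x_1,x_2\geq0,
\]
where, with $q_k=x_1^2+x_2^2$,
\[
2x_1x_2=gq_k,\qquad x_1^2-x_2^2=\delta q_k,\qquad\delta=\pm h .
\]
The quantities $x_1,x_2,\varphi,\delta$ depend on $k$, while $\sum_kq_k=q$ and $\sum_kd_k=d$. Direct evaluation gives
\begin{align*}
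\langle k|\sigma_z|k\rangle&=q_k\delta-cd_k,\\
\langle k|\sigma_x|k\rangle^2&=4d_k(a_0x_1-a_1x_2)^2\cos^2\varphi=2q_kd_k(1+c\delta-sg)\cos^2\varphi,\\
\langle k|\sigma_y|k\rangle^2&=4d_k(a_0x_1+a_1x_2)^2\sin^2\varphi=2q_kd_k(1+c\delta+sg)\sin^2\varphi .
\end{align*}
Since $(q_k\delta-cd_k)^2\geq(q_kh-cd_k)^2$, Eq.~(\ref{eq:K1}) follows from Eq.~(\ref{eq:ens}) and the Cauchy-Schwarz inequality.

For Eq.~(\ref{eq:K2}) we use the identity $(1+c\delta-sg)(1+c\delta+sg)=(c+\delta)^2$, in which both factors are nonnegative. Together with Eq.~(\ref{eq:adm}) and $\delta\leq h$, it gives
\[
\alpha\langle k|\sigma_x|k\rangle^2+\beta\langle k|\sigma_y|k\rangle^2\geq q_kd_k(c+\delta)^2 .
\]
By Eq.~(\ref{eq:ens}), the left-hand side of Eq.~(\ref{eq:K2}) is then at least
\[
\sum_k\frac{(q_k\delta-cd_k)^2+q_kd_k(c+\delta)^2}{q_k+d_k}=\sum_k(q_kh^2+c^2d_k)=qh^2+c^2d .
\]

\subsubsection{Combining the three directions}

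Suppose that $\alpha,\beta$ satisfy Eq.~(\ref{eq:adm}) and $\alpha+\beta=3/2$. Adding Eqs.~(\ref{eq:x})--(\ref{eq:z}) with weights $\alpha,\beta,1$ and using Eq.~(\ref{eq:K2}), we obtain
\[
\tfrac52m\geq pc^2+(c^2+4ps^2)d+q\big[h^2+3p(1-cu)+2(\alpha-\beta)psg\big].
\]
On the other hand, $p+q+d=1$ gives
\begin{equation}
1-\Gamma^2=pc^2+(c^2+4ps^2)d+q\big[1+s^2(p+d)+2s(p-d)v-qv^2\big].
\label{eq:T}
\end{equation}
We subtract and use the identity
\begin{multline*}
3p(1-cu)-s^2(p+d)-2s(p-d)v+qv^2\\
=v(v-ps)+\tfrac32p(u-c)^2+\big(\tfrac p2-d\big)(s-v)^2 ,
\end{multline*}
which is checked by expanding with $u^2+v^2=c^2+s^2=1$. Its last term is nonnegative by Eq.~(\ref{eq:apriori}). Therefore
\begin{equation}
\tfrac52m-(1-\Gamma^2)\geq qR,\qquad
R=v(v-ps)+\tfrac32p(u-c)^2-g^2+2(\alpha-\beta)psg .
\label{eq:R}
\end{equation}
If $\Gamma\geq0$, then $1-\C^2\leq1-\Gamma^2$, and $R\geq0$ suffices for Eq.~(\ref{eq:thm}). We distinguish three cases.

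\medskip
\emph{Case (i): $c\leq1/2$.} Here $s^2\geq3/4$ and $\Gamma\geq ps-\epsilon>0$. Take $\alpha=3/4+sg/2$ and $\beta=3/4-sg/2$. These satisfy Eq.~(\ref{eq:adm}) because $ch\leq1/2$. The terms of $R$ that contain $g$ add up to $(2ps^2-1)g^2$. Using $g\leq v$ and $v(v-ps)=\epsilon v^2-pv(s-v)$, we find
\[
R\geq\epsilon'v^2-pD,\qquad D=v(s-v)-\tfrac32(u-c)^2,
\]
where $\epsilon'=\min\{\epsilon,\,p(2s^2-1)\}\geq\min\{\epsilon,p/2\}$.

If $v\leq1/3$, then $(u-c)^2\geq(2\sqrt2/3-1/2)^2>1/6$, while $v(s-v)\leq1/4$. Hence $D<0$ and $R\geq0$.

Let $v>1/3$ and put $r=v/(s+v)$. Since $s^2-v^2=u^2-c^2$,
\[
D=2rc(u-c)-\big(\tfrac32-r\big)(u-c)^2\leq\frac{r^2c^2}{3/2-r}=\kappa c^2v^2,\qquad\kappa=\frac{2}{(s+v)(3s+v)} .
\]
We have $\kappa\leq8/9$, so $\kappa pc^2<p/2$. Consequently $R\geq0$ unless $\epsilon<\kappa pc^2$. In that remaining situation, Eq.~(\ref{eq:T}) and the bound $pc^2+4ps^2d\leq m$ give directly
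\[
1-\Gamma^2\leq m+\epsilon(1+s^2+2sv)\leq m\big[1+\kappa(1+s^2+2sv)\big]\leq\tfrac52m .
\]
The last step is equivalent to $5s^2+4sv+3v^2\geq4$, which holds for $s^2\geq3/4$ and $v>1/3$.

\medskip
\emph{Case (ii): $c>1/2$ and $g\geq c$.} Now $u\leq h\leq s$, so Eq.~(\ref{eq:x}) gives $2pq\leq m$ and hence $q<1/3$. By Eq.~(\ref{eq:apriori}), $\Gamma>0$. Take $\alpha=1$ and $\beta=1/2$. These satisfy Eq.~(\ref{eq:adm}) because $ch+sg\leq1$ and $ch\leq cs\leq sg$. Since $v\geq g>1/2$,
\[
R\geq v(v-ps)-g(g-ps)=(v-g)(v+g-ps)\geq0 .
\]

\medskip
\emph{Case (iii): $c>1/2$ and $g<c$.} Here $h>s$, and the $z$ direction alone is enough. Put $\nu=s-1/3$, which is positive. By Eq.~(\ref{eq:K1}),
\[
K_z\geq2\nu(qh-cd)-\nu^2\epsilon\geq2\nu(qs-cd)-\nu^2\epsilon .
\]
Since $2\nu s-\nu^2=s^2-1/9$, Eq.~(\ref{eq:z}) yields
\[
m\geq pc^2+\epsilon\big(s^2-\tfrac19\big)+d\big[4ps^2-2\nu(c+s)\big].
\]
The square bracket is positive. Indeed, with $p>3/5$, $s^2>1/3$ and $1\leq c+s\leq\sqrt2$, it is at least
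\[
\tfrac25s^2+1-(c+s)^2+\tfrac23(c+s)\geq\tfrac2{15}-1+\tfrac{2\sqrt2}{3}>0 .
\]
Write $x_+=\max\{x,0\}$. By Eq.~(\ref{eq:Gamma}), $\frac52m-(1-\C^2)\geq f(s)$, where
\[
f(s)=\tfrac52\big[p(1-s^2)+\epsilon\big(s^2-\tfrac19\big)\big]-1+(ps-\epsilon)_+^2 .
\]
At fixed $p$ we have $f'(s)=-5s(p-\epsilon)+2p(ps-\epsilon)_+\leq0$, because $ps-\epsilon\leq s(p-\epsilon)$. As $s<\sqrt3/2$, it suffices to evaluate $f(\sqrt3/2)$. Put $x=p\sqrt3/2-\epsilon>0$, so that $\epsilon=(2-\sqrt3)(\sqrt3-2x)$, and put $x_0=\frac{35}{36}(2-\sqrt3)\in(0.26,0.27)$. Then
\[
f(\sqrt3/2)=-\tfrac38+\tfrac{35}{36}\epsilon+x^2=(x-x_0)^2+x_0(\sqrt3-x_0)-\tfrac38>0,
\]
since $x_0(\sqrt3-x_0)>0.26\times1.46>3/8$. This proves Eq.~(\ref{eq:thm}) in all cases.

\subsubsection{Optimality}

Consider the rank-three states
\begin{equation}
\rho_p=p|\psi\rangle\langle\psi|+\frac{1-p}{2}\big(|01\rangle\langle01|+|10\rangle\langle10|\big),\qquad(2a_0a_1)^2=p .
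\end{equation}
Equation (\ref{eq:MX}) gives $\M_{zz}=1-p^2$ and $\M_{xx}=4p(1-p)/(1+p)\leq\M_{zz}$. Hence
\begin{equation}
\Q=p^2,\qquad\C=(p^{3/2}+p-1)_+ .
\end{equation}
As $\epsilon=1-p\to0$, we get $1-\Q=2\epsilon+O(\epsilon^2)$ and $1-\C^2=5\epsilon+O(\epsilon^2)$. The constant $2/5$ therefore cannot be increased, which completes the proof of Theorem 1. \hfill$\square$

\medskip
The rank-two bound already fails for this family at moderate noise. At $p=0.9$ one has $\Q=0.81$, whereas $(1+\C^2)/2<0.79$.

The constant $2/5$ also depends on the second party being a qubit. With a qutrit, consider the separable state $\frac13\sum_{l=x,y,z}|{+_l}\rangle\langle{+_l}|\otimes|l\rangle\langle l|$, where $\sigma_l|{+_l}\rangle=|{+_l}\rangle$. It has $\M=\mathbb I/3$ and thus $\Q=2/3>3/5$. This state appears in Ref.~\cite{farace} for a related measure.

For decoherence, Theorem 1 and the lower bound of Ref.~\cite{bromley} say that the losses $1-\Q$ and $1-\C^2$ never differ by more than a factor $5/2$. In particular, entanglement sudden death cannot occur while $\Q>3/5$, because then $\C\geq\sqrt{(5\Q-3)/2}$.

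\subsection{The $l_1$-norm of coherence}

\noindent\textbf{Theorem 2.} \emph{Every two-qubit state satisfies $\Q\leq\C_{l_1}$ in every product basis.}

\medskip
The proof is a short application of the Fuchs-Caves characterization of fidelity \cite{fuchs}: for positive matrices $G_0,G_1$,
\[
\inf_{\{e_k\}}\sum_k\sqrt{\langle e_k|G_0|e_k\rangle\langle e_k|G_1|e_k\rangle}=\big\|\sqrt{G_0}\sqrt{G_1}\big\|_1 ,
\]
where the infimum runs over orthonormal bases.

After a local unitary, we may assume that the product basis is the standard one. Write $\rho=VV^\dagger$, and let $V_0,V_1$ be the $2\times4$ blocks of $V$ in which the first qubit is $|0\rangle$ or $|1\rangle$. The off-diagonal block of $\rho$ is $W=V_0V_1^\dagger$. With $G_j=V_j^\dagger V_j$, the polar decompositions of $V_0,V_1$ give $\|W\|_1=\|\sqrt{G_0}\sqrt{G_1}\|_1$. Apply Eq.~(\ref{eq:ens}) to the vectors $Ve_k$, and put $w_{jk}=\langle e_k|G_j|e_k\rangle$. Then
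\[
\Q\leq1-\M_{zz}\leq\sum_k\frac{4w_{0k}w_{1k}}{w_{0k}+w_{1k}}\leq2\sum_k\sqrt{w_{0k}w_{1k}} .
\]
Taking the infimum gives $\Q\leq2\|W\|_1\leq2\sum_{ij}|W_{ij}|\leq\C_{l_1}$. \hfill$\square$

\medskip
Bell states give equality in the standard basis. The theorem covers all the locally rotated bases used in Ref.~\cite{carrion}. It shows that the ordering $\Q>\C_{l_1}$ reported there is impossible once the terms $i=j$ are kept in Eq.~(\ref{eq:M}).

\subsection{Local quantum Fisher information in the chain}

We first show that Theorem 1 cannot be improved even for the solutions of Eq.~(\ref{eq:lind}) that start from pure states. Take $\eta=0$, arbitrary values of the other parameters, and the initial state $a_0|00\rangle+a_1|11\rangle$. The block spanned by $|01\rangle,|10\rangle$ stays proportional to the identity. With $\xi=1-e^{-\gamma t}$, the solution is
\[
\rho_{11}=a_0^2(1-\xi)^2,\qquad w=a_0^2\xi(1-\xi),\qquad\rho_{44}=a_1^2+a_0^2\xi^2,\qquad|\rho_{14}|=a_0a_1(1-\xi).
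\]
For a given short time $t$, choose the initial state with $a_0^2-a_1^2=\sqrt\xi$. Then $w=\xi/2+o(\xi)$, $p_-=O(\xi^2)$ and $2|\rho_{14}|=(1-\xi)^{3/2}$. By Eq.~(\ref{eq:MX}), all three eigenvalues of $\M$ equal $2\xi+o(\xi)$, while $\C=1-\frac52\xi+o(\xi)$. Hence $(1-\Q)/(1-\C^2)\to2/5$ as $t\to0$.

We now turn to long times, for arbitrary $\eta$. Define
\begin{equation}
\zeta_\mu=\frac{4(B+J_0\mu)^2+\gamma^2}{4(B+J_0\mu)^2+\gamma^2+J^2\eta^2}\in(0,1].
\end{equation}
The solution of Ref.~\cite{carrion} converges to the $X$ state with $\rho_{23}=0$ and
\[
\rho_{11}=\rho_{22}=\rho_{33}=\frac{1-\zeta}{4},\qquad\rho_{44}=\frac{1+3\zeta}{4},\qquad|\rho_{14}|=\frac{\sqrt{\zeta(1-\zeta)}}{2},
\]
where $\zeta=\zeta_\mu$. Here $p_\pm=(1\pm\sqrt\zeta)^2/4$, so Eq.~(\ref{eq:MX}) gives $\M_{xx}=1-\zeta$ and $\M_{zz}=1-2\zeta(1-\zeta)/(1+\zeta)$. The three stationary resources are therefore
\begin{equation}
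\Q=\min\Big\{\zeta,\frac{2\zeta(1-\zeta)}{1+\zeta}\Big\},\qquad
\C_{l_1}=\sqrt{\zeta(1-\zeta)},\qquad
\C=\Big(\C_{l_1}-\frac{1-\zeta}{2}\Big)_+ .
\label{eq:ss}
\end{equation}

The LQFI changes branch at $\zeta=1/3$. It reaches its maximum $6-4\sqrt2\approx0.343$ at $\zeta=\sqrt2-1$. The coherence peaks at $\zeta=1/2$, with value $1/2$. The concurrence is positive for $1/5<\zeta<1$ and peaks at $\zeta=(5+\sqrt5)/10$, with value $(\sqrt5-1)/4$. The stationary concurrence and its optimum were obtained earlier for the $XY$ dimer by Wang \emph{et al.} \cite{wang}.

Equation (\ref{eq:ss}) shows that the Ising spins affect the stationary dimer only through the detuning in $\zeta_\mu$. They increase its coherence exactly when $|\zeta_\mu-\frac12|<|\zeta_0-\frac12|$. For the parameters of Ref.~\cite{carrion}, namely $J=2$, $J_0=1$ and $B=\gamma=\eta=0.2$, one has $\zeta_0=5/9$, $\zeta_1=145/149$ and $\zeta_{-1}=65/69$. This accounts for the reduction of coherence found there. Other fields give an enhancement instead. For example, $J_0=1$, $B=-0.8$ and $\mu=1$ interchange the values $5/9$ and $65/69$.

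\section{Conclusions}

We have shown that no two-qubit state, and hence no decoherence process, can make the loss of LQFI smaller than $2/5$ of the loss of squared concurrence. This constant is optimal, and the dissipative Ising-$XYZ$ chain approaches it at short times. For rank two the optimal constant is $1/2$, as conjectured in Ref.~\cite{bromley}. The $l_1$-norm of coherence bounds the LQFI in every product basis, which corrects the ordering reported in Ref.~\cite{carrion}. In the stationary state of each Ising sector, all three resources depend on a single parameter, and the LQFI is at most $6-4\sqrt2$.

The optimality of $2/5$ was established in the limit $\C\to1$. We have not determined the largest LQFI at each fixed concurrence for states of arbitrary rank. Our results, together with the family of Ref.~\cite{bromley}, place it between $(1+\C^2)/2$ and $(3+2\C^2)/5$, and they fix its slope at $\C=1$.

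\end{document}
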